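\documentclass[leqno,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Hn}{\mathcal H_0}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{Which structural changes in eigensystems of noisy functional time series can be detected?}
\author{Claude}
\date{Autonomous unpublished manuscript}
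\maketitle

\begin{abstract}
We consider a non-stationary functional time series observed in Gaussian white noise, where the number of coordinates per curve is proportional to the number of curves. Eigenvalues, eigenfunctions and serial dependence may vary over time in an arbitrary way. We determine which hypotheses about this second order structure can be tested consistently. The time-varying spectral density operator splits into irreducible blocks, each with an explicit strength $\rho$. Apart from the boundary case $\rho=1$, a closed hypothesis can be rejected consistently if and only if it is contradicted by the blocks with $\rho>1$. One test attains this limit against all alternatives. We derive exact conditions for detecting changes of the eigenfunctions, and show that an arbitrarily small break can reveal infinitely many eigenvalues that are undetectable under stationarity.
\end{abstract}

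\noindent Keywords: functional time series, structural breaks, eigenfunctions, phase transition, contiguity

\section{Introduction}\label{intro}

Functional principal component analysis replaces each curve of a time series by a few scores, computed from the eigenfunctions of a single covariance operator. This is sensible only if the eigensystem stays roughly the same throughout the observation period, and several tests have been designed to check it. \citet{ARS} test for a break in the eigenvalues. \citet{DK} treat both eigenvalues and eigenfunctions, and ask whether a break exceeds a given size. These procedures assume stationarity on either side of one break. They also rely on the consistency of the empirical eigensystem.

Consistency is lost when $N$ curves are recorded through $p$ noisy coordinates and $N/p\to\gamma\in(0,\infty)$. For independent, identically distributed data and noise of unit variance, an eigenvalue $\tau$ of the signal separates from the noise only if $\gamma\tau^2>1$, and even then the empirical eigenfunction is inconsistent \citep{BBP,Paul}. Below this threshold no test can reliably find the signal \citep{OMH,PWBM}. Change point tests for eigenvalues above the threshold are given by \citet{DP}, and minimax rates for a single change in a covariance matrix by \citet{Moen}. Related phase transitions are known for sample autocovariances \citep{LWY} and for spiked matrices with inhomogeneous noise \citep{BR,GKKZ}.

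The question behind these results is which statements about a changing eigensystem can be decided from the data at all. In this paper we answer it for general time-varying spectral density operators $F(t,\omega)$, with no restriction on the rank, on the number of breaks or on the shape of gradual changes. The key quantity is the norm $\rho$ of the linear map
\begin{equation}\label{transfer}
Z\mapsto \frac{\gamma}{2\pi}\int_0^1\int_{-\pi}^{\pi}F(t,\omega)\,Z\,F(t,\omega)\,d\omega\,dt
\end{equation}
on Hilbert--Schmidt operators. We split $F$ along the minimal subspaces that are invariant for all $(t,\omega)$, and call the blocks with $\rho>1$ the \emph{visible part}. Our contribution is twofold. First, for each closed null hypothesis we construct a test that is consistent whenever no element of the hypothesis has the correct visible part (Theorem \ref{thm1}). For the signal, this needs only a weak law of large numbers. Second, if the hypothesis does contain such an element, and no block has $\rho=1$, then no test is consistent (Theorem \ref{thm2}).

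Thus the threshold applies to blocks and not to single eigenvalues. A block is either determined in every detail or cannot be told from noise. For identically distributed, uncorrelated curves the blocks are the eigendirections, and the condition $\gamma\tau^2>1$ is recovered. A change of the eigenfunctions, however small, typically merges them all into one block.

Three known ideas enter the proofs. The test statistics are relatives of the cycle counts of \citet{MNS} and \citet{BM}. The lower bound combines a conditional second moment argument, as in \citet{PWBM}, with a convexity argument from spin glass theory \citep[Section 2.2]{Tal}. The identification of the blocks adapts the uniqueness theory of matrix product states \citep{FNW,PVWC}, in which maps like \eqref{transfer} are called transfer operators.

Section \ref{sec2} contains the model and the main results. Section \ref{sec3} applies them to changes in eigenvalues and eigenfunctions. Proofs are given in Appendix \ref{appA}, and auxiliary results in Appendix \ref{appB}.

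\section{Testing for changes in the presence of noise}\label{sec2}

Let $\HH=L^2[0,1]$. For operators, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ the Hilbert--Schmidt norm and ${}^*$ the adjoint. We observe
\begin{equation}\label{model}
X_n=Y_n+W_n\in\R^p,\qquad n=1,\dots,N,\qquad N/p\to\gamma\in(0,\infty).
\end{equation}
The $W_n$ are independent standard normal vectors, independent of the signal $(Y_n)$, which is a triangular array. One may think of $Y_n$ as the first $p$ basis coefficients of the $n$-th curve. We write $X,Y,W$ for the corresponding $p\times N$ matrices.

Fix a positive trace class operator $K$ on $\HH$ with eigenvalues $\kappa_1\ge\kappa_2\ge\dots$. A \emph{profile} is a measurable family of operators $F(t,\omega)$, $t\in[0,1]$, $\omega\in[-\pi,\pi]$, on the complexification of $\HH$, such that
\[
0\le F(t,\omega)\le K,\qquad F(t,-\omega)=\overline{F(t,\omega)}.
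\]
The set of profiles is denoted by $\F$. The real operator $\Gamma_h(t)=\frac1{2\pi}\int e^{ih\omega}F(t,\omega)\,d\omega$ is the lag-$h$ autocovariance at rescaled time $t$. For serially uncorrelated curves, $F(t,\omega)=\Gamma_0(t)$.

Put $\phi_0=1$ and $\phi_k(t)=\sqrt2\cos(\pi kt)$. For $a=(k,h)\in\mathbb N_0\times\mathbb Z$ let $a^*=(k,-h)$, and define
\[
G_a=G_a(F)=\sqrt\gamma\int_0^1\phi_k(t)\Gamma_h(t)\,dt,\qquad
A_a=\Big(\phi_k\big(\tfrac{n+n'}{2N}\big)1\{n-n'=h\}\Big)_{n,n'=1}^N .
\]
Then $G_a^*=G_{a^*}$ and $A_a^*=A_{a^*}$. The $G_a$ are Fourier coefficients of $\sqrt\gamma F$, so they determine $F$. We say that profiles converge if each $G_a$ converges in Hilbert--Schmidt norm. This makes $\F$ compact (Lemma \ref{lemB1}).

Fix a sequence $\delta_N\to0$ with $\delta_N\ge 1/\log N+(\sum_{j>\sqrt p}\kappa_j)^{1/4}$. It may decrease as slowly as desired. We say that the signal \emph{has profile} $F$ if it satisfies the following law of large numbers.

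\begin{assumption}\label{ass}
There are linear isometries $V_N:\R^p\to\HH$ such that, with probability tending to one, $\|Y\|_2^2\le(\tr K+1)N$ and
\[
\max_{k,|h|\le1/\delta_N}\Big\|\frac1N V_NYA_{k,h}Y^*V_N^*-\int_0^1\phi_k(t)\Gamma_h(t)\,dt\Big\|_2\le\delta_N .
\]
\end{assumption}

If each of these weighted sample autocovariances converges in probability, the displayed bound holds for a sufficiently slow $\delta_N$. Neither normality nor mixing is required. The maps $V_N$ are unknown. This reflects that, as in principal component analysis, nothing is assumed about the shape of the eigenfunctions.

Given a non-empty closed set $\Hn\subset\F$, we consider the problem
\begin{equation}\label{hyp}
H_0:F\in\Hn\quad vs.\quad H_1:F\notin\Hn .
\end{equation}
A test has \emph{asymptotic level} $\alpha\in(0,1)$ if the upper limit of its rejection probability is at most $\alpha$ for every signal with a profile in $\Hn$. It is \emph{consistent at} $F$ if this probability tends to one for every signal with profile $F$.

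\subsection{The visible part}

By a \emph{tuple} we mean a family $G=(G_a)$ of operators on a real Hilbert space with $G_a^*=G_{a^*}$ and $|G|^2:=\sum_a\|G_a\|_2^2<\infty$. By Parseval's identity, $G(F)$ is a tuple. For two tuples, possibly on different spaces, define
\[
\T_{G,B}(Z)=\sum_aG_aZB_a^*,\qquad \rho(G)=\|\T_{G,G}\| .
\]
The map $\T_{G,B}$ acts on Hilbert--Schmidt operators $Z$ and can be identified with $\sum_aG_a\otimes B_a$. It is self-adjoint, and
\begin{equation}\label{HS}
\|\T_{G,B}\|\le\|\T_{G,B}\|_2\le|G|\,|B| .
\end{equation}
For $G=B=G(F)$ it is the map \eqref{transfer}.

By Lemma \ref{lemB1}, $\HH$ is the orthogonal sum of the common kernel of the $G_a(F)$ and of at most countably many minimal closed subspaces that are invariant under all $G_a(F)$. The restrictions of $G(F)$, or of $F$, to the latter subspaces are called \emph{blocks}. Two blocks $G,G'$ are \emph{equivalent} if $G'_a=OG_aO^*$ for all $a$ and one surjective isometry $O$.

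\begin{definition}
A block $G$ is \emph{visible} if $\rho(G)>1$, and \emph{critical} if $\rho(G)=1$. The \emph{visible part} of $F$ is the list of its visible blocks, up to equivalence and counted with multiplicity.
\end{definition}

By \eqref{HS} the strengths $\rho$ of the blocks are summable. Hence there are finitely many visible blocks, although each may have infinite dimension. Proposition \ref{prop2} below, applied with $F'=F$, shows that the visible part does not depend on the chosen decomposition.

\subsection{A test for general hypotheses}

A \emph{probe} is a non-zero tuple $B$ of finite matrices with rational entries, of which only finitely many are non-zero. For a probe $B$ and an even integer $\ell\ge2$ put
\[
\psi_{B,\ell}(F)=\tr\T_{G(F),B}^{\,\ell},\qquad \sigma_{B,\ell}^2=2\ell\,\tr\T_{B,B}^{\,\ell}>0 .
\]
The plug-in estimator of $\psi_{B,\ell}(F)$ is the polynomial
\[
q_{B,\ell}(X)=\tr\Big(\frac1{\sqrt{Np}}\sum_a XA_aX^*\otimes B_a\Big)^{\ell}.
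\]
It is dominated by the noise. We remove this bias exactly by setting
\[
\hat\psi_{B,\ell}=\big(e^{-\Delta/2}q_{B,\ell}\big)(X)=\sum_{j=0}^{\ell}\frac{(-1)^j}{2^jj!}(\Delta^jq_{B,\ell})(X),
\]
where $\Delta$ is the Laplacian on $\R^{p\times N}$.

\begin{proposition}\label{prop1}
We have $\E[\hat\psi_{B,\ell}\mid Y]=q_{B,\ell}(Y)$. Moreover, uniformly over $\|Y\|_2^2\le(\tr K+1)N$,
\[
\Var(\hat\psi_{B,\ell}\mid Y)\le\sigma_{B,\ell}^2+o(1).
\]
\end{proposition}

This bound does not tend to zero. The power of the test will instead come from large values of $\ell$.

\begin{proposition}\label{prop2}
If $F,F'\in\F$ have different visible parts, there are a probe $B$ and a number $\beta>1$ such that for all large even $\ell$
\[
|\psi_{B,\ell}(F)-\psi_{B,\ell}(F')|\ge\beta^\ell\sigma_{B,\ell}.
\]
\end{proposition}

Enumerate the probes as $B^1,B^2,\dots$ and define
\begin{equation}\label{R}
\hat R_L(F)=\sum_{i,j=1}^{L}\frac{1}{i(i+1)j(j+1)}\,
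\frac{\big(\hat\psi_{B^i,2j}-\psi_{B^i,2j}(F)\big)^2}{\sigma_{B^i,2j}^2}.
\end{equation}
We reject the null hypothesis in \eqref{hyp} whenever
\begin{equation}\label{test}
\min_{F'\in\Hn}\hat R_{L_N}(F')>1/\alpha .
\end{equation}

\begin{theorem}\label{thm1}
There is a sequence $L_N\to\infty$, depending only on $K$ and the sequences $p$ and $\delta_N$, with the following property. For every closed $\Hn\subset\F$ the test \eqref{test} has asymptotic level $\alpha$. It is consistent at every $F\in\F$ whose visible part is not the visible part of an element of $\Hn$.
\end{theorem}

\subsection{Optimality of the test}

The next result shows that no other test is consistent at further alternatives, except possibly on the boundary. Recall that two sequences of distributions are mutually contiguous if the same sequences of events have vanishing probability under both.

\begin{theorem}\label{thm2}
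Let $F,F'\in\F$ have the same visible part and no critical blocks. Then there are centered Gaussian signals with profiles $F$ and $F'$ such that, after a uniformly distributed orthogonal transformation of $\R^p$, the two distributions of $X$ are mutually contiguous. In particular, if $F'\in\Hn$, no test of asymptotic level $\alpha<1$ is consistent at $F$.
\end{theorem}

\begin{remark}
(i) The set $\{F':\hat R_{L_N}(F')\le1/\alpha\}$ is a confidence region of asymptotic level $1-\alpha$. With probability tending to one it lies in any given open set that contains all profiles with the true visible part. To see this, apply Theorem \ref{thm1} to the complement.

(ii) If $F$ and $F'$ are piecewise stationary and of finite rank, the signals in Theorem \ref{thm2} can be taken to be ordinary Gaussian factor models with breaks (see Appendix \ref{A4}).

(iii) The results have three limitations. Critical blocks are not covered by Theorem \ref{thm2}. The noise is Gaussian with known covariance. Finally, the test \eqref{test} serves to locate the boundary of what is possible. Its calibration is conservative and $L_N$ may grow very slowly, so we make no claim about moderate sample sizes.
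\end{remark}

\section{Consequences for eigenvalues and eigenfunctions}\label{sec3}

Throughout this section $K$ is taken large enough for the alternatives under discussion to belong to $\F$.

\subsection{Changes in the eigenfunctions}

Let $\Hn$ consist of the profiles for which one orthonormal basis diagonalizes $\Gamma_0(t)$ for almost all $t$. Under this hypothesis the eigenfunctions are constant, while eigenvalues and serial dependence may vary arbitrarily.

\begin{corollary}\label{cor1}
Let $F$ have no critical blocks. There is a test of asymptotic level $\alpha$ for constant eigenfunctions that is consistent at $F$ if and only if the eigenfunctions of some visible block of $F$ are not constant.
\end{corollary}

As an example take $F(t,\omega)=\tau\,v(t)v(t)^*$ with $\|v(t)\|=1$. The map \eqref{transfer} is then $\gamma\tau^2$ times the average of the projections onto $v(t)v(t)^*$. So $\rho$ is the norm of the integral operator on $L^2[0,1]$ with kernel
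\begin{equation}\label{kernel}
\gamma\tau^2\langle v(s),v(t)\rangle^2 .
\end{equation}
Suppose that $v$ jumps at $t=1/2$ between two functions with inner product $c\in(0,1)$. There is one block, and $\rho=\gamma\tau^2(1+c^2)/2$. This exceeds both $\gamma\tau^2/2$ and $\gamma\tau^2(1+c)^2/4$, which are the classical quantities for a separate analysis of the two halves and for the pooled covariance.

Gradual changes have an exact speed limit. For $u>0$ let
\[
m(u)=\min\Big\{\sum_{j\in\mathbb Z}x_j^2:\ x_j\ge0,\ \sum_jx_j=1,\ \sum_j(2\pi j)^2x_j\le u^2\Big\}.
\]

\begin{corollary}\label{cor2}
Consider the profiles $\tau v(t)v(t)^*$, where $v$ is a non-constant, absolutely continuous, closed curve on the unit sphere with $\int_0^1\|v'(t)\|^2dt\le u^2$. If $\gamma\tau^2m(u)>1$, the test \eqref{test} for constant eigenfunctions is consistent at all of them. If $\gamma\tau^2m(u)<1$, there is one at which no test of asymptotic level $\alpha$ is consistent. Moreover, $u\,m(u)\to6\pi/5^{3/2}$ as $u\to\infty$.
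\end{corollary}

\subsection{Relevant changes at a single break}

Fix $\varepsilon\in(0,1/2)$. A \emph{one-break profile} equals $F^{(1)}(\omega)$ for $t\le\theta$ and $F^{(2)}(\omega)$ for $t>\theta$, for some $\theta\in[\varepsilon,1-\varepsilon]$. Let $\tau_j^{(i)}$ and $v_j^{(i)}$ be the ordered eigenvalues and the eigenfunctions of the two covariance operators. The null hypotheses of \citet{DK} are
\begin{equation}\label{rel}
(\tau_j^{(1)}-\tau_j^{(2)})^2\le\Delta_\tau\qquad\text{and}\qquad\|v_j^{(1)}-v_j^{(2)}\|^2\le\Delta_v .
\end{equation}
The second is understood to hold for some choice of unit eigenfunctions. The \emph{rank} of a profile is the total dimension of its blocks.

\begin{corollary}\label{cor3}
Consider either hypothesis in \eqref{rel} among the one-break profiles of rank at most $r<\infty$, and let $j\le r$. Let $F$ be a one-break profile of rank $r$ that violates the hypothesis and has only visible blocks. Then the test \eqref{test} is consistent at $F$, however small $\tau_j^{(1)}$ and $\tau_j^{(2)}$ are.
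\end{corollary}

\subsection{Eigenvalues revealed by a break}

Let $C=\sum_j\tau_jv_jv_j^*$ for an orthonormal basis $(v_j)$, where $\tau_1>\tau_2>\dots>0$, $\gamma\tau_1^2>1$ and $\gamma\tau_j^2\ne1$ for all $j$. For an orthogonal operator $O$, let $F_O$ be the serially uncorrelated one-break profile with covariance $C$ before the break and $OCO^*$ after it. Let $I\subset(0,\gamma^{-1/2})$ be an open interval containing some $\tau_j$. Among the one-break profiles we test the hypothesis that the first covariance operator has no eigenvalue in $I$. It is false for every $F_O$.

\begin{corollary}\label{cor4}
If $O$ is the identity, no test of asymptotic level $\alpha$ is consistent at $F_O$. If $O$ is sufficiently close to the identity and $\langle Ov_1,v_j\rangle\ne0$ for all $j$, then the test \eqref{test} is consistent at $F_O$, for every such interval $I$.
\end{corollary}

Such an $O$ is obtained by rotating $v_1$ through an arbitrarily small angle in a generic direction. A break that is irrelevant in the sense of \eqref{rel} can therefore expose the whole infinite spectrum below the classical threshold.

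\appendix

\section{Proofs}\label{appA}

The letter $c$ denotes positive constants that do not depend on $N$ and may change from line to line.

\subsection{Proof of Proposition \ref{prop1}}

We treat $Y$ as deterministic and write $q=q_{B,\ell}$. Every polynomial $f$ satisfies $\E f(Y+W)=(e^{\Delta/2}f)(Y)$, which gives the first claim. The Hermite expansion yields $\Var f(Y+W)=\sum_{k\ge1}\|\E\nabla^kf(Y+W)\|_2^2/k!$, where $\nabla^kf$ is the array of all $k$-th partial derivatives. Since derivatives commute with $\Delta$,
\begin{equation}\label{hermite}
\Var\hat\psi_{B,\ell}=\sum_{k=1}^{2\ell}\frac1{k!}\|\nabla^kq(Y)\|_2^2 .
\end{equation}
For a word $w=(a_1,\dots,a_\ell)$ put $b_w=\tr(B_{a_1}\cdots B_{a_\ell})$ and $q_w(X)=\tr(XA_{a_1}X^*\cdots XA_{a_\ell}X^*)$. Then, with finite sums,
\[
q=(Np)^{-\ell/2}\sum_wb_wq_w,\qquad \sum_wb_w^2=\tr\T_{B,B}^{\,\ell}.
\]
Number the $2\ell$ occurrences of $X$ in $q_w$ from left to right. Each has a row index and a time index. The time indices of positions $2i-1$ and $2i$ are linked by $A_{a_i}$; we call these a time pair. The row indices of positions $2i$ and $2i+1$ (modulo $2\ell$) coincide; we call these a row pair.

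By the product rule, $\langle\nabla^kq_w(Y),\nabla^kq_{w'}(Y)\rangle/k!$ is a sum over all matchings of $k$ positions of $q_w$ with $k$ positions of $q_{w'}$. In the term of a given matching, matched positions have their row indices and their time indices identified, and the other $2(2\ell-k)$ positions carry $Y$. Following the links, the sum over all indices splits into factors of three kinds.
\begin{enumerate}
\item A closed loop of row links gives a factor $p$.
\item A closed loop of time links gives the trace of a product of matrices $A_a$. It is at most $cN$ in modulus, since $\|A_a\|\le\sqrt2$.
\item The remaining links join the copies of $Y$ into traces $\tr(YD_1Y^*\cdots YD_sY^*)$, where each $D_i$ is a product of matrices $A_a$. Together these are at most $c\|Y\|_2^{2(2\ell-k)}\le cN^{2\ell-k}$ in modulus.
\end{enumerate}
A closed loop passes through at least two of the $k$ matched pairs. So there are at most $k/2$ closed row loops and at most $k/2$ closed time loops. Unless both bounds are attained, there are at most $k-1$ closed loops in total, and the term is $O(N^{2\ell-1})$.

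If both bounds are attained, the matched positions form a union of row pairs and also a union of time pairs, and the matching respects both pairings. The two pairings together connect all positions. Hence $k=2\ell$, and the matching is determined by the partner of position $1$. There are $2\ell$ such matchings. Each contributes $p^\ell\prod_i\tr(A_{a_i}A_{a_i''}^*)$. Here $(a_1'',\dots,a_\ell'')=\pi(w')$, and the bijection $\pi$ is a cyclic shift, possibly combined with reversal and the map $a\mapsto a^*$.

Orthonormality of the $\phi_k$ gives $N^{-1}\tr(A_aA_{a'}^*)\to1\{a=a'\}$. Therefore \eqref{hermite} equals
\[
\sum_\pi\sum_{w'}b_{\pi(w')}b_{w'}+o(1)\le2\ell\sum_wb_w^2+o(1),
\]
uniformly in $Y$, by the Cauchy--Schwarz inequality. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop2}}

Fix decompositions of $F$ and $F'$. Let $G^1,G^2,\dots$ represent those equivalence classes of blocks whose multiplicities in $F$ and $F'$ differ, and let $n_i\ne0$ be the differences. Then $\sum_i|n_i|\,|G^i|^2<\infty$. Traces are additive over blocks, so
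\begin{equation}\label{diff}
\psi_{B,\ell}(F)-\psi_{B,\ell}(F')=\sum_in_i\tr\T_{G^i,B}^{\,\ell}.
\end{equation}
Choose the numbering so that $r=\rho(G^1)$ is maximal. By assumption $r>1$. Lemma \ref{lemB2} gives $\|\T_{G^i,G^1}\|<r$ for $i\ge2$. If there are infinitely many classes, these norms tend to zero by \eqref{HS}. In either case they are bounded by some $s<r$.

Pick $\epsilon>0$ with $s+\epsilon<r-\epsilon$ and $(r-\epsilon)^2>r+\epsilon$. Writing $G^1$ in an orthonormal basis, we can approximate it in the norm $|\cdot|$ by probes, padded with zeros. By \eqref{HS} there is thus a probe $B$ with
\[
\|\T_{G^1,B}\|\ge r-\epsilon,\qquad \sup_{i\ge2}\|\T_{G^i,B}\|\le s+\epsilon,\qquad \|\T_{B,B}\|\le r+\epsilon .
\]
For a self-adjoint Hilbert--Schmidt operator $T$ and even $\ell$ we have $\|T\|^\ell\le\tr T^\ell\le\|T\|_2^2\|T\|^{\ell-2}$. Hence the modulus of \eqref{diff} is at least
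\[
(r-\epsilon)^\ell-(s+\epsilon)^{\ell-2}|B|^2\sum_{i\ge2}|n_i|\,|G^i|^2,
\]
whereas $\sigma_{B,\ell}^2\le2\ell|B|^4(r+\epsilon)^{\ell-2}$. The claim follows for any $1<\beta<(r-\epsilon)/\sqrt{r+\epsilon}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm1}}

Let the signal have profile $F$, and let $\Omega_N$ be the event in Assumption \ref{ass}. We have
\[
\psi_{B,\ell}(F)=\sum_wb_w\tr(G_{a_1}\cdots G_{a_\ell}).
\]
The same expression gives $q_{B,\ell}(Y)$ if $G_a$ is replaced by $V_NYA_aY^*V_N^*/\sqrt{Np}$. For $\ell\ge2$, the trace of a product of $\ell$ operators is Lipschitz on bounded sets in the Hilbert--Schmidt norm. Thus $\psi_{B,\ell}$ is continuous on $\F$, and on $\Omega_N$ we have $q_{B,\ell}(Y)=\psi_{B,\ell}(F)+o(1)$ uniformly in $F$ and $Y$.

The weights in \eqref{R} sum to at most one. So Proposition \ref{prop1} gives
\[
\E[\hat R_L(F)\mid Y]\le1+\epsilon_N(L)\quad\text{on }\Omega_N ,
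\]
where $\epsilon_N(L)\to0$ for each $L$, and $\epsilon_N(L)$ depends neither on $F$ nor on the signal. Choose $L_N\to\infty$ so slowly that $\epsilon_N(L_N)\to0$. By Markov's inequality,
\begin{equation}\label{markov}
\limsup_{N\to\infty}\PP\big(\hat R_{L_N}(F)>x\big)\le1/x\qquad(x>0).
\end{equation}
Taking $x=1/\alpha$ proves the statement on the level.

Now suppose that no element of $\Hn$ has the visible part of $F$. Let $D_L(F')$ be the sum $\hat R_L(F')$ with every $\hat\psi_{B,\ell}$ replaced by $\psi_{B,\ell}(F)$. It is continuous in $F'$ and increasing in $L$. By Proposition \ref{prop2} it tends to infinity for each $F'\in\Hn$. For any $x$ the increasing open sets $\{D_L>x\}$ therefore cover the compact set $\Hn$, so $\min_{\Hn}D_L\to\infty$. The triangle inequality and \eqref{markov} yield
\[
\min_{F'\in\Hn}\hat R_{L_N}(F')^{1/2}\ge\min_{F'\in\Hn}D_{L_N}(F')^{1/2}-\hat R_{L_N}(F)^{1/2}\to\infty
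\]
in probability. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}}\label{A4}

The proof consists of three steps.

\medskip\noindent\textbf{Step 1: Construction of the signals.}
Let $E_1$ be the sum of the subspaces of the visible blocks of $F$, and $E_2$ that of the other blocks. Both are invariant under $\bar\Gamma=\int\Gamma_0(t)\,dt\le K$. In each of them take an eigenbasis of $\bar\Gamma$, ordered by decreasing eigenvalues. Keep the first $d_i=\min(\lfloor\sqrt p\rfloor,\dim E_i)$ vectors, and let $P$ project onto the span of all retained vectors.

Divide $\{1,\dots,N\}$ into $\lfloor\sqrt N\rfloor$ consecutive stretches whose lengths differ by at most one. Let $F^N$ be obtained by averaging $F$ in $t$ over the corresponding subintervals of $[0,1]$, and let $\Gamma^N_h$ be its autocovariances. On each stretch let $(\eta_n)$ be a centered stationary Gaussian sequence with autocovariances $P\Gamma^N_hP$, independently for different stretches. Since $F$ is block diagonal, the components $\eta^{(1)}$ in $E_1$ and $\eta^{(2)}$ in $E_2$ are independent. Put $Y_n=U\eta_n$, where $U$ is any isometry from the range of $P$ into $\R^p$.

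We verify Assumption \ref{ass}, with $V_N$ extending $U^{-1}$. Let $\eta^i\in\R^N$ be the series of coordinates along a retained vector $e_i$, and put $k_i=\langle e_i,Ke_i\rangle$. Its spectral densities are bounded by $k_i$, so
\begin{equation}\label{cov}
\|\E\,\eta^i(\eta^j)^*\|\le\sqrt{k_ik_j}.
\end{equation}
Isserlis' formula gives $\Var((\eta^i)^*A_a\eta^j)\le2k_ik_j\|A_a\|_2^2\le4k_ik_jN$. Hence $\eta A_a\eta^*/N$ has mean squared deviation at most $c/N$ from its expectation. For $a=(k,h)$ this expectation differs from $P\int\phi_k\Gamma_h\,dt\,P$ by at most $c(1+k+|h|)/\sqrt N$, because $\phi_k$ has Lipschitz constant $\sqrt2\pi k$. Removing $P$ costs at most
\[
c\iint\|(\mathrm{Id}-P)F\|_2\le c\big(\tr(\mathrm{Id}-P)\bar\Gamma\big)^{1/2}\le c\Big(\sum_{j>\sqrt p}\kappa_j\Big)^{1/2}=o(\delta_N).
\]
A union bound over $k,|h|\le\log N$ gives the displayed condition in Assumption \ref{ass}. Finally, $\|Y\|_2^2/N$ has mean at most $\tr K$ and variance $O(1/N)$.

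Carry out the same construction for $F'$, using in its visible subspace the image of the basis of $E_1$ under the equivalence. Then the coordinates of $\eta^{(1)}$ have the same distribution for both profiles. If $F$ and $F'$ are piecewise stationary, the stretches may instead be the segments between their break points. All estimates remain valid.

\medskip\noindent\textbf{Step 2: Reduction to the invisible part.}
If $U$ is uniformly distributed, then $X$ has the distribution of
\[
O\begin{pmatrix}\eta^{(1)}+W_1\\ \tilde U\eta^{(2)}+W_2\end{pmatrix}.
\]
Here $O$ is a uniformly distributed orthogonal matrix, $\tilde U$ is a uniformly distributed isometry $\R^{d_2}\to\R^{p-d_1}$, the matrices $W_1,W_2$ are standard normal, and all these objects are independent. Mutual contiguity is preserved by adjoining a common independent variable and by applying a common map. It therefore suffices to show that $\tilde U\eta^{(2)}+W_2$ and $W_2$ are mutually contiguous. Indeed, the same then holds for $F'$, and both distributions of $X$ are mutually contiguous to the one with $\eta^{(2)}=0$.

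\medskip\noindent\textbf{Step 3: The invisible part.}
We may assume $E_2\ne\{0\}$. Write $\eta$ for $\eta^{(2)}$, $(e_i)$ for the basis of $E_2$, and $G$ for the restriction of $G(F)$ to $E_2$. The strengths of its blocks are summable and each is less than one. The map $\T_{G,G}$ is the direct sum of the maps for pairs of blocks, so Lemma \ref{lemB2} gives $\rho(G)<1$. Fix $\rho(G)<\rho_1<\rho_2<1$.

Let $\tilde\eta$ be an independent copy of $\eta$, and put $\Sigma_{nn'}=\E\,\eta_n\eta_{n'}^*$. Given $\eta$, the matrix $S=\eta\tilde\eta^*$ is centered Gaussian with covariance form
\[
\Q(Z)=\Var(\langle Z,S\rangle\mid\eta)=\sum_{n,n'}\eta_n^*Z\Sigma_{nn'}Z^*\eta_{n'} .
\]
We claim that the event
\begin{equation}\label{good}
\mathcal E_N=\{\|\Q\|\le\rho_2p,\ \tr\Q\le cp\}
\end{equation}
has probability tending to one for a suitable $c$.

First let $Z$ be supported in the upper left $m\times m$ corner, with $m$ fixed. If $l(t)$ is the length of the stretch at time $t$, then
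\[
\frac{\E\Q(Z)}{p}=\frac Np\sum_h\int_0^1\Big(1-\frac{|h|}{l(t)}\Big)_+\big\langle Z,\Gamma^N_h(t)Z\Gamma^N_h(t)^*\big\rangle\,dt\to\langle Z,\T_{G,G}Z\rangle ,
\]
because $l(t)\to\infty$ and $F^N\to F$ in $L^2$. By \eqref{cov}, $\Q(Z)$ is a quadratic form of bounded norm in at most $mN$ independent standard normal variables. Its variance is therefore $O(N)$. By polarization, the restriction of $\Q$ to the corner has norm at most $\rho_1p$ with probability tending to one.

Next, \eqref{cov} gives $\Q(e_ie_j^*)\le k_j\|\eta^i\|^2$. Put $t_m=\sum_{j>m}k_j$. By Chebyshev's inequality, with probability tending to one,
\[
\sum_i\|\eta^i\|^2\le(t_0+1)N,\qquad \sum_{i>m}\|\eta^i\|^2\le(t_m+1/m)N .
\]
Then $\tr\Q\le cp$, and the trace of $\Q$ on the orthogonal complement of the corner is at most $c(t_m+1/m)p$. As $\Q^{1/2}$ is a seminorm,
\[
\|\Q\|^{1/2}\le(\rho_1p)^{1/2}+\big(c(t_m+1/m)p\big)^{1/2}.
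\]
Choosing $m$ large proves the claim.

Let $M=\tilde U\eta$, with $\eta$ conditioned on $\mathcal E_N$, and let $M'$ be an independent copy. Since $d_1,d_2\le\sqrt p$, Lemma \ref{lemB3} applies to $\tilde U$ with $\mu^2\ge(1-o(1))p$. Fix $\lambda>1$ with $\lambda^2\rho_2<1$. We integrate first over $\tilde U$ and then over $\tilde\eta$, dropping the conditioning on the latter. This gives
\[
\E e^{\lambda\langle M,M'\rangle}\le\frac{\E\big[1_{\mathcal E_N}\exp(\lambda^2\|S\|_2^2/2\mu^2)\big]}{\PP(\mathcal E_N)^2}
=\frac{\E\big[1_{\mathcal E_N}\det(\mathrm{Id}-\lambda^2\Q/\mu^2)^{-1/2}\big]}{\PP(\mathcal E_N)^2}.
\]
For $T\ge0$ with $\|T\|<1$ we have $-\log\det(\mathrm{Id}-T)\le\tr T/(1-\|T\|)$. So the right side is bounded for large $N$, by \eqref{good}. Lemma \ref{lemB4} shows that $M+W_2$ and $W_2$ are mutually contiguous. The conditioning changes the distribution by $o(1)$ in total variation, and the first assertion follows.

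Finally, suppose that $F'\in\Hn$ and that a test has asymptotic level $\alpha$ and is consistent at $F$. Both properties hold along every deterministic sequence of isometries $U$. Hence they hold uniformly in $U$, and also for random $U$. The acceptance probability then tends to zero under $F$, and by contiguity under $F'$. This contradicts $\alpha<1$. \hfill$\Box$

\subsection{Proofs for Section \ref{sec3}}

\begin{proof}[Proof of Corollary \ref{cor1}]
The hypothesis says that the compact self-adjoint operators $G_{k,0}$, $k\ge0$, commute. It is therefore closed, and it is inherited by blocks. If a visible block of $F$ violates it, Theorem \ref{thm1} applies. Otherwise set all other blocks of $F$ to zero. The resulting profile lies in $\Hn$, and Theorem \ref{thm2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The projection onto an invariant subspace commutes with every $v(t)v(t)^*$. So it maps $v(t)$ to itself or to zero, and by continuity the same case occurs for all $t$. There is thus a single block, and its eigenfunctions are not constant.

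Let $x_j$ be the squared norm of the $j$-th Fourier coefficient of $v$. These numbers satisfy the constraints defining $m(u)$. Testing \eqref{kernel} on the constant function and using Bessel's inequality,
\[
\rho\ge\gamma\tau^2\iint\langle v(s),v(t)\rangle^2\,ds\,dt\ge\gamma\tau^2\sum_jx_j^2\ge\gamma\tau^2m(u).
\]
By the Lagrange conditions, the minimizer is $x_j\propto(J^2-j^2)_+$, with $J>1$ chosen to make the last constraint an equality. Consider the curve with coordinates $\sqrt{x_0}$, $\sqrt{2x_j}\cos2\pi jt$ and $\sqrt{2x_j}\sin2\pi jt$ for $j\ge1$. For it, \eqref{kernel} is a non-negative periodic convolution kernel. Its norm equals its integral, which is $\gamma\tau^2m(u)$. Corollary \ref{cor1} and its proof now give the first two claims. Riemann sums yield $u^2\sim4\pi^2J^2/5$ and $m(u)\sim3/(5J)$, which gives the last. (The limiting variational problem is the one solved by the Epanechnikov kernel.)
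\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
The triples $(\theta,F^{(1)},F^{(2)})$ form a compact set, which is mapped continuously into $\F$. The conditions \eqref{rel} are closed. So is the bound on the rank, which equals the rank of $G_{0,0}$. Thus $\Hn$ is closed. A profile of rank at most $r$ with the visible part of $F$ has no further blocks. It is therefore orthogonally equivalent to $F$ and violates the hypothesis. Apply Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
The hypothesis is closed, by the preceding argument. If $O$ is the identity, the blocks are the lines spanned by the $v_j$, with strengths $\gamma\tau_j^2$. Deleting the invisible ones gives an element of $\Hn$, so Theorem \ref{thm2} applies.

In the second case, the eigenvalues are simple. So an invariant subspace and its complement are each spanned by some of the $v_j$, and also by some of the $Ov_j$. The one containing $Ov_1$ must contain every $v_j$. Hence there is a single block. Testing with $Z=v_1v_1^*$ gives
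\[
\rho\ge\sum_a\langle v_1,G_av_1\rangle^2\ge\gamma\langle v_1,\bar\Gamma v_1\rangle^2>1
\]
for $O$ close to the identity. Every one-break profile with this visible part has all $\tau_j$ among the eigenvalues of its first covariance operator. It is thus not in $\Hn$, and Theorem \ref{thm1} applies.
\end{proof}

\section{Technical details and auxiliary results}\label{appB}

\subsection{Profiles and blocks}

\begin{lemma}\label{lemB1}
The set $\F$ is compact, and every profile has a decomposition into blocks. On each block $G_{0,0}$ is positive definite.
\end{lemma}

\begin{proof}
The set $\F$ is bounded, closed and convex in the $L^2$-space of Hilbert--Schmidt valued functions, hence weakly compact. Weak convergence implies convergence of the entries of each $G_a$ in an eigenbasis of $K$. These entries are bounded by $\sqrt{\gamma\kappa_i\kappa_j}$, so the convergence holds in Hilbert--Schmidt norm.

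Since $F\ge0$, the kernel of $G_{0,0}$ is the common kernel of the $G_a$. Since $G_a^*=G_{a^*}$, orthogonal complements of invariant subspaces are invariant. By Zorn's lemma it remains to find a minimal invariant subspace inside any closed invariant $E\ne\{0\}$ orthogonal to this kernel. Let $E_0$ be an eigenspace of $G_{0,0}$ in $E$; it is finite-dimensional. Among the closed invariant subspaces of $E$, choose one whose intersection with $E_0$ has the least positive dimension. Let $E'$ be the closed invariant subspace generated by this intersection. Any splitting of $E'$ into two orthogonal invariant subspaces also splits $E'\cap E_0$. By minimality one of the two contains $E'\cap E_0$, and hence equals $E'$.
\end{proof}

The next lemma is a Hilbert space version of a standard fact on transfer operators of matrix product states.

\begin{lemma}\label{lemB2}
Any two tuples satisfy $\|\T_{G,B}\|^2\le\rho(G)\rho(B)$. If $G$ and $B$ are inequivalent blocks with $\rho(G),\rho(B)\le r$, then $\|\T_{G,B}\|<r$.
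\end{lemma}

\begin{proof}
The operator $\T_{G,B}$ is compact and self-adjoint. So its norm equals $|\langle Z,\T_{G,B}Z\rangle|$ for some $Z$ with $\|Z\|_2=1$. Take a singular value decomposition $Z=\sum_is_ie_if_i^*$ with $s_i>0$. Put $Z_1=\sum_is_ie_ie_i^*$ and $Z_2=\sum_is_if_if_i^*$. By the Cauchy--Schwarz inequality,
\[
\|\T_{G,B}\|^2=\Big(\sum_{a,i,j}s_is_j\langle e_i,G_ae_j\rangle\langle f_i,B_af_j\rangle\Big)^2\le\langle Z_1,\T_{G,G}Z_1\rangle\langle Z_2,\T_{B,B}Z_2\rangle .
\]
This proves the first claim.

Suppose that $G,B$ are blocks with $\rho(G),\rho(B)\le r=\|\T_{G,B}\|$. Then both factors on the right equal $r$, so $\sum_aG_aZ_1G_a^*=rZ_1$. For $x\in\ker Z_1$ this gives $\sum_a\|Z_1^{1/2}G_a^*x\|^2=0$. Thus $\ker Z_1$ is invariant, and by minimality it is trivial. So $(e_i)$ is a basis, and likewise $(f_i)$. Equality in the Cauchy--Schwarz inequality now gives $\langle e_i,G_ae_j\rangle=\pm\langle f_i,B_af_j\rangle$, with one sign for all $a,i,j$. The sign is positive because $G_{0,0}$ and $B_{0,0}$ are positive definite. Hence the blocks are equivalent.
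\end{proof}

\subsection{Random isometries and contiguity}

\begin{lemma}\label{lemB3}
Let $U$ be a uniformly distributed isometry $\R^d\to\R^n$. There is $\mu>0$ with $\mu^2\ge n^2/(n+d+1)$ such that $\E e^{\langle U,D\rangle}\le\exp(\|D\|_2^2/2\mu^2)$ for all $n\times d$ matrices $D$.
\end{lemma}

\begin{proof}
A standard normal $n\times d$ matrix can be written as $Z=UT$, where $T=(Z^*Z)^{1/2}$ is independent of $U$. By invariance $\E T=\mu\,\mathrm{Id}$ for some $\mu>0$, so $\E[Z\mid U]=\mu U$. Jensen's inequality gives $\E e^{\langle U,D\rangle}\le\E e^{\langle Z,D\rangle/\mu}$, which is the stated bound. By H\"older's inequality,
\[
(nd)^3=(\E\tr T^2)^3\le(\E\tr T)^2\,\E\tr T^4=(d\mu)^2\,nd(n+d+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemB4}
For each $N$ let $M,M'$ be independent copies of a random vector in a Euclidean space, and let $W$ be an independent standard normal vector. If $\limsup_N\E e^{\lambda\langle M,M'\rangle}<\infty$ for some $\lambda>1$, then $M+W$ and $W$ are mutually contiguous.
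\end{lemma}

\begin{proof}
The likelihood ratio is $L(x)=\E\exp(\langle x,M\rangle-\|M\|^2/2)$. For some $c\ge1$ and all large $N$,
\[
\E L(W)^2=\E e^{\langle M,M'\rangle}\le c,\qquad \E\|\nabla L(W)\|^2=\E\big[\langle M,M'\rangle e^{\langle M,M'\rangle}\big]\le c .
\]
The first bound gives $\PP(M+W\in D)^2\le c\,\PP(W\in D)$ for every Borel set $D$. This is one direction.

For the other, the Paley--Zygmund and Markov inequalities show that
\[
D_0=\{L\ge1/2,\ \|\nabla L\|^2\le8c^2\}
\]
has Gaussian measure at least $1/(4c)-1/(8c)=1/(8c)$. On this set $\|\nabla\log L\|\le6c$. Since $\log L$ is convex,
\[
\log L(x)\ge-\log2-6c\operatorname{dist}(x,D_0)\qquad\text{for all }x .
\]
By the Gaussian isoperimetric inequality, $\operatorname{dist}(W,D_0)$ is bounded in probability, whatever the dimension. Hence so is $1/L(W)$. The claim follows from
\[
\PP(W\in D)\le\PP(L(W)<\epsilon)+\epsilon^{-1}\PP(M+W\in D),\qquad\epsilon>0.\qedhere
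\]
\end{proof}

\begin{thebibliography}{}

\bibitem[Aue et~al.(2020)]{ARS}
Aue, A., Rice, G., and S\"onmez, O. (2020). Structural break analysis for spectrum and trace of covariance operators. {\em Environmetrics}, 31:e2617.

\bibitem[Baik et~al.(2005)]{BBP}
Baik, J., Ben~Arous, G., and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. {\em Annals of Probability}, 33:1643--1697.

\bibitem[Banerjee and Ma(2018)]{BM}
Banerjee, D. and Ma, Z. (2018). Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models. Preprint, arXiv.

\bibitem[Behne and Reeves(2022)]{BR}
Behne, J.~K. and Reeves, G. (2022). Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. In {\em Proceedings of AISTATS 2022}.

\bibitem[Dette and Kutta(2019)]{DK}
Dette, H. and Kutta, T. (2019). Detecting structural breaks in eigensystems of functional time series. {\em arXiv:1911.07580}.

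\bibitem[D\"ornemann and Paul(2024)]{DP}
D\"ornemann, N. and Paul, D. (2024). Detecting spectral breaks in spiked covariance models. Preprint, arXiv.

\bibitem[Fannes et~al.(1992)]{FNW}
Fannes, M., Nachtergaele, B., and Werner, R.~F. (1992). Finitely correlated states on quantum spin chains. {\em Communications in Mathematical Physics}, 144:443--490.

\bibitem[Guionnet et~al.(2022)]{GKKZ}
Guionnet, A., Ko, J., Krzakala, F., and Zdeborov\'a, L. (2022). Low-rank matrix estimation with inhomogeneous noise. Preprint, arXiv.

\bibitem[Li et~al.(2017)]{LWY}
Li, Z., Wang, Q., and Yao, J. (2017). Identifying the number of factors from singular values of a large sample auto-covariance matrix. {\em Annals of Statistics}, 45:257--288.

\bibitem[Moen(2024)]{Moen}
Moen, P.~A.~J. (2024). Minimax rates in variance and covariance changepoint testing. {\em arXiv:2405.07757}.

\bibitem[Mossel et~al.(2015)]{MNS}
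Mossel, E., Neeman, J., and Sly, A. (2015). Reconstruction and estimation in the planted partition model. {\em Probability Theory and Related Fields}, 162:431--461.

\bibitem[Onatski et~al.(2013)]{OMH}
Onatski, A., Moreira, M.~J., and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. {\em Annals of Statistics}, 41:1204--1231.

\bibitem[Paul(2007)]{Paul}
Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. {\em Statistica Sinica}, 17:1617--1642.

\bibitem[P\'erez-Garc\'{\i}a et~al.(2007)]{PVWC}
P\'erez-Garc\'{\i}a, D., Verstraete, F., Wolf, M.~M., and Cirac, J.~I. (2007). Matrix product state representations. {\em Quantum Information and Computation}, 7:401--430.

\bibitem[Perry et~al.(2018)]{PWBM}
Perry, A., Wein, A.~S., Bandeira, A.~S., and Moitra, A. (2018). Optimality and sub-optimality of PCA I: Spiked random matrix models. {\em Annals of Statistics}, 46:2416--2451.

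\bibitem[Talagrand(2003)]{Tal}
Talagrand, M. (2003). {\em Spin Glasses: A Challenge for Mathematicians}. Springer, Berlin.

\end{thebibliography}

\end{document}
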